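\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MV}{\mathcal{MV}}
\newcommand{\PMV}{\mathcal{PMV}}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pl}{P}
\DeclareMathOperator{\conv}{conv}

\title[Pl\"ucker-type inequalities and semialgebraicity]{The range of the Pl\"ucker-type inequalities and semialgebraicity of mixed volume configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

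\begin{document}

\begin{abstract}
Averkov and Soprunov proved that the pairwise mixed areas of $n$ planar compact convex sets are characterized by Pl\"ucker-type inequalities when $n=4$, but not when $n\ge 8$. We show that the characterization holds exactly for $n\le5$. We also determine when the space of all mixed volumes of $n$ compact convex sets in $\R^d$ is semialgebraic: this happens if and only if $n\le 2$ or $d\le 2$. Thus the Heine--Shephard problem has a solution by finitely many polynomial inequalities for any number of sets in the plane, and has no such solution already for three sets in $\R^3$. Consequences for intersection numbers of tropical curves and toric hypersurfaces are included.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_1,\dots,K_n$ be nonempty compact convex subsets of $\R^d$. By a theorem of Minkowski, for $\alpha_1,\dots,\alpha_n\ge0$ there is an expansion
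\begin{equation}\label{e:poly}
\Vol_d(\alpha_1K_1+\dots+\alpha_nK_n)=\frac1{d!}\sum_{i_1,\dots,i_d=1}^n\V(K_{i_1},\dots,K_{i_d})\,\alpha_{i_1}\cdots\alpha_{i_d}
\end{equation}
with symmetric coefficients, the (normalized) \emph{mixed volumes}. As the sets vary, the vector of these coefficients sweeps out the \emph{mixed volume configuration space} $\MV(n,d)\subset\R^{\binom{n+d-1}{d}}$. Keeping only the coefficients with pairwise distinct indices, we get the \emph{pure} configuration space $\PMV(n,d)\subset\R^{\binom nd}$. Both spaces are cones, so the factor $d!$ in \eqref{e:poly} does not affect them.

The Heine--Shephard problem asks for a description of $\MV(n,d)$ by polynomial inequalities. It was solved by Heine \cite{Heine} for $(n,d)=(3,2)$ and by Shephard \cite{Shephard} for $n=2$. In these cases the volume polynomials are exactly the Lorentzian polynomials of \cite{BH}. According to the recent accounts \cite{GS,Huh}, no other nontrivial case has been solved, although further necessary conditions are known; see \cite{HMWX}, and \cite{ADRS} for zonoids.

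Averkov and Soprunov \cite{AS} discovered that the pairwise mixed areas of planar sets obey quadratic inequalities of Pl\"ucker type. They proved that these inequalities describe $\PMV(4,2)$, that they do not describe $\PMV(n,2)$ for $n\ge8$, and that the closure of $\PMV(n,2)$ is semialgebraic. They left open the cases $n=5,6,7$, the closedness of $\PMV(n,2)$, and the semialgebraicity of $\MV(n,2)$, which they regarded as a plausible conjecture. A lattice version of the case $n=4$ is studied in \cite{GS}.

We answer these three questions and settle semialgebraicity in every dimension. The results are as follows.
\begin{enumerate}
\item The Pl\"ucker-type inequalities describe $\PMV(n,2)$ if and only if $n\le5$.
\item For every $n$, the spaces $\MV(n,2)$ and $\PMV(n,2)$ are closed and semialgebraic. All their points come from polygons with at most $\binom{n+2}{2}+1$ vertices.
\item If $n\ge3$ and $d\ge3$, then $\MV(n,d)$ is not semialgebraic. The obstruction is a logarithmic factor in an extremal problem for three planar sets in $\R^3$.
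\item Every homogeneous polynomial inequality valid for the pairwise intersection numbers of five tropical curves is a consequence of the Pl\"ucker-type inequalities.
\end{enumerate}

We do not give explicit lists of inequalities for $\PMV(6,2)$ or $\MV(4,2)$; item (2) shows that finite descriptions exist. Item (3) concerns the full configuration space, and we do not decide whether $\PMV(n,d)$ is semialgebraic for $d\ge3$.

\section{Preliminaries}

All convex sets below are nonempty and compact, and points and segments count as polygons. We write $[n]=\{1,\dots,n\}$, and $K[j]$ stands for $j$ copies of $K$. The mixed volume is non-negative, continuous, monotone, translation invariant and Minkowski linear in each argument. It is preserved by linear maps of determinant $\pm1$. For these facts and the classical inequalities used below, see \cite{Schneider}. In our normalization, for $d=2$,
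\[
\V(K,K)=2\Vol_2(K),\qquad \V([0,u],K)=\max_{w\in K-K}|\det(u,w)|.
\]
For the Tarski--Seidenberg theorem and other properties of semialgebraic sets, see \cite{BPR}.

The first lemma is Shephard's compactness theorem \cite[Th.~1]{Shephard} in the form we need. It shows in particular that $\MV(n,d)$ is closed.

\begin{lem}\label{L:compact}
Suppose the mixed volume vectors of a sequence of $n$-tuples converge to a nonzero vector. After applying volume-preserving linear maps to the tuples and translations to their members, a subsequence converges in the Hausdorff metric.
\end{lem}

\begin{proof}
The volume of $K_1+\dots+K_n$ tends to a positive limit. Map the John ellipsoid of this sum to a ball of the same volume. The diameters of the $K_i$ are then bounded, and the Blaschke selection theorem applies.
\end{proof}

Let $P$ be a polygon without vertical edges. Its boundary consists of an upper ($\sigma=+$) and a lower ($\sigma=-$) chain of edges; a segment belongs to both chains. Let $\mu_P^\sigma$ be the measure on $\R$ that has, for each edge of the chain $\sigma$, an atom at its slope with mass equal to its horizontal length. The total mass of $\mu^\sigma_P$ is the horizontal width of $P$.

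\begin{lem}\label{L:slopes}
For polygons $P,Q$ without vertical edges,
\[
\V(P,Q)=\frac12\sum_{\sigma=\pm}\iint|s-t|\,d\mu_P^\sigma(s)\,d\mu_Q^\sigma(t).
\]
\end{lem}

\begin{proof}
Both sides are symmetric and Minkowski additive, so we may take $P=Q$. Cut $P$ along the chord joining its leftmost and rightmost vertices, and triangulate both pieces from the leftmost vertex. A piece whose chain has horizontal lengths $\ell_a$ and slopes $s_a$ has area $\frac12\sum_{a<b}\ell_a\ell_b|s_a-s_b|$. Adding the two areas gives the formula.
\end{proof}

The \emph{Pl\"ucker space} $\Pl_n$ consists of all $v=(v_{ij})\in\R_{\ge0}^{\binom n2}$ that satisfy the \emph{Pl\"ucker-type inequalities}
\begin{equation}\label{e:PT}\tag{PT}
v_{ij}v_{kl}\le v_{ik}v_{jl}+v_{il}v_{jk}\qquad\text{for all distinct }i,j,k,l\in[n].
\end{equation}
A tuple $(K_1,\dots,K_n)$ \emph{realizes} $v$ if $\V(K_i,K_j)=v_{ij}$ for all $i\ne j$. Both $\Pl_n$ and $\PMV(n,2)$ are invariant under relabeling and under the rescalings $v_{ij}\mapsto\lambda_i\lambda_jv_{ij}$ with $\lambda_i>0$. We use the following results from \cite[Th.~3.2, Th.~3.3, Sec.~5 and Sec.~6]{AS}.

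\begin{prop}[Averkov--Soprunov]\label{P:AS}\leavevmode
\begin{enumerate}
\item[(a)] $\PMV(n,2)\subseteq\Pl_n$, with equality for $n\le4$.
\item[(b)] Every $v\in\Pl_4$ has a realization in which $K_4$ is a segment or a point.
\item[(c)] For $v\in\Pl_n$, the graph on $[n]$ with edges $\{i,j\}$ such that $v_{ij}>0$ is complete multipartite once its isolated nodes are removed.
\item[(d)] If $v\in\Pl_n$ and $v_{ik}=0$, then $v_{ij}v_{kl}=v_{il}v_{jk}$ for all $j,l\notin\{i,k\}$.
\end{enumerate}
\end{prop}

Part (b) is read off from the constructions in \cite[Sec.~6]{AS}. A vector with a zero coordinate is realized there by segments and points. A positive vector, rescaled so that $v_{23}=v_{24}=v_{34}=1$, is realized by three segments $K_2,K_3,K_4$ and a non-negative combination $K_1$ of them.

\section{Statements of main results}

Our first theorem gives the exact range in which \eqref{e:PT} is a complete system.

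\begin{thm}\label{T:five}
For $n\ge2$, we have $\PMV(n,2)=\Pl_n$ if and only if $n\le5$.
\end{thm}

In Section~\ref{S:five} we fix nine of the ten mixed areas of five sets, and move the tenth through its whole admissible interval by a deformation. In Section~\ref{S:six} we exhibit a point of $\Pl_6$ that is not realizable. Minkowski's inequality forces one set in any realization to be thin. Replacing this set by one of its chords then contradicts an inequality of pentagonal type.

\begin{thm}\label{T:plane}
Every point of $\MV(n,2)$ is the mixed area vector of $n$ polygons whose Minkowski sum has at most $\binom{n+2}2+1$ vertices. The sets $\MV(n,2)$ and $\PMV(n,2)$ are closed and semialgebraic.
\end{thm}

This is proved in Section~\ref{S:plane}. Together with Shephard's theorem, it accounts for all nontrivial cases of semialgebraicity.

\begin{thm}\label{T:semi}
For $n,d\ge1$, the space $\MV(n,d)$ is semialgebraic if and only if $n\le2$ or $d\le2$.
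\end{thm}

For the proof, given in Section~\ref{S:space}, we define a function $\varphi(\eps)$ from $\MV(3,d)$ by semialgebraic operations. We show that it is $O(\eps^2\log(1/\eps))$ but not $O(\eps^2)$ as $\eps\to0$. No semialgebraic function behaves in this way.

\section{The proof of $\PMV(5,2)=\Pl_5$}\label{S:five}

Each four-element subset of $[5]$ has three splittings into two pairs, and hence gives three products $v_{ij}v_{kl}$.

\begin{lem}\label{L:label}
Let $v\in\R_{>0}^{\binom52}$. After relabeling, $v_{12}v_{34}$ is a largest product for $\{1,2,3,4\}$ and $v_{12}v_{35}$ is a largest product for $\{1,2,3,5\}$.
\end{lem}

\begin{proof}
Choose a splitting with the largest product in each of the five subsets. If some pair occurs in two of the chosen splittings, call it $\{1,2\}$. Its two partners are distinct subsets of $\{3,4,5\}$, so they can be labeled $\{3,4\}$ and $\{3,5\}$.

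Otherwise each of the ten pairs occurs exactly once, so the five maxima multiply to $\Pi=\prod_{i<j}v_{ij}$. All fifteen products multiply to $\Pi^3$. Hence the three products are equal in every subset, and any labeling works.
\end{proof}

\begin{lem}\label{L:norm}
Let $u_j$ be finitely many nonzero vectors spanning $\R^2$, and let $c_j>0$ satisfy
\[
c_j|\det(u_k,u_l)|\le c_k|\det(u_j,u_l)|+c_l|\det(u_j,u_k)|
\]
for all distinct $j,k,l$. Then there is a convex set $Z$ with $\V(Z,[0,u_j])=c_j$ for all $j$.
\end{lem}

\begin{proof}
Consider the norm with unit ball $\conv\{\pm u_j/c_j\}$. Clearly $\|u_j\|\le c_j$. The ray through $u_j$ meets an edge of the ball, whose endpoints are $\pm u_k/c_k$ and $\pm u_l/c_l$ for some $k\neq l$. By Cramer's rule,
\[
\|u_j\|=\frac{c_k|\det(u_j,u_l)|+c_l|\det(u_j,u_k)|}{|\det(u_k,u_l)|}\ge c_j,
\]
the inequality being trivial if $j\in\{k,l\}$. Let $Z$ be half the polar of the unit ball, rotated by a right angle. Then $\V(Z,[0,u])=\|u\|$ for all $u$.
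\end{proof}

\begin{prop}\label{P:five}
Every $v\in\Pl_5$ is realizable.
\end{prop}

\begin{proof}
Suppose first that $v$ has a zero coordinate, say $v_{45}=0$. If $v_{14}=v_{24}=v_{34}=0$, let $K_4$ be a point and apply Proposition~\ref{P:AS}(a) to the other four indices. If not, Proposition~\ref{P:AS}(d) gives $\lambda\ge0$ with $v_{i5}=\lambda v_{i4}$ for $i\in[3]$. Choose $K_1,\dots,K_4$ as in Proposition~\ref{P:AS}(b) and put $K_5=\lambda K_4$.

Now let $v$ be positive. Rescale so that $v_{12}=v_{13}=v_{23}=1$, and put $x_i=v_{i4}$ and $y_i=v_{i5}$ for $i\in[3]$. By \eqref{e:PT}, both triples $x$ and $y$ satisfy the triangle inequalities, and
\begin{equation}\label{e:range}
\ell:=\max_{i<j}|x_iy_j-x_jy_i|\ \le\ v_{45}\ \le\ \min_{i<j}(x_iy_j+x_jy_i).
\end{equation}
Call a quintuple \emph{admissible} if $\V(K_i,K_j)=v_{ij}$ for all pairs except possibly $\{4,5\}$. Let $T$ be the set of values of $\V(K_4,K_5)$ on admissible quintuples in which $K_1,K_2,K_3$ are segments. Up to translations and an area-preserving linear map, these segments are
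\[
I_1=[0,e_1],\qquad I_2=[0,e_2],\qquad I_3=[0,e_1+e_2].
\]
With the segments fixed, admissibility is preserved by convex Minkowski combinations of the pairs $(K_4,K_5)$. So $T$ is an interval. Its definition is symmetric in the indices $1,2,3$.

\emph{Step 1: $T$ contains a number that is at least $v_{45}$.} By Lemma~\ref{L:label} we may assume that $x_3=\max_i x_i$ and $y_3=\max_i y_i$. The triangle $\Delta=\conv\{0,e_1,e_1+e_2\}$ satisfies $\V(\pm\Delta,I_i)=1$ for $i\in[3]$, and $\V(\Delta,-\Delta)=2$. Put
\begin{align*}
K_4&=(x_3-x_1)I_1+(x_3-x_2)I_2+(x_1+x_2-x_3)\Delta,\\
K_5&=(y_3-y_1)I_1+(y_3-y_2)I_2+(y_1+y_2-y_3)(-\Delta).
\end{align*}
The coefficients are non-negative, $\V(K_4,I_i)=x_i$, and $\V(K_5,I_i)=y_i$. The expansion of $\V(K_4,K_5)$ does not change if both $\Delta$ and $-\Delta$ are replaced by $I_1+I_2$. Therefore
\[
\V(K_4,K_5)=\V(x_2I_1+x_1I_2,\;y_2I_1+y_1I_2)=x_1y_2+x_2y_1\ge v_{45}.
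\]

\emph{Step 2: for some $\tau\in T$, every number between $\ell$ and $\tau$ is attained on an admissible quintuple.} Here we no longer use the maximality of $x_3$ and $y_3$, so we may permute $1,2,3$ to get $\ell=|x_1y_2-x_2y_1|$. Apply Lemma~\ref{L:norm} to
\[
u_1=e_1,\quad u_2=e_2,\quad u_4=(x_2,x_1),\quad u_5=(y_2,y_1),\qquad (c_1,c_2,c_4,c_5)=(1,1,x_3,y_3).
\]
For the index triples $\{1,2,4\}$ and $\{1,2,5\}$, the hypothesis is the triangle inequality for $x$ and for $y$. For $\{i,4,5\}$ with $i\in\{1,2\}$, it reads $|x_iy_3-x_3y_i|\le\ell\le x_iy_3+x_3y_i$, which follows from \eqref{e:range}. Let $Z$ be the resulting set. For $t,\lambda,\mu\in[0,1]$ put $K_1=I_1$, $K_2=I_2$ and
\begin{gather*}
K_3(t)=(1-t)Z+tI_3,\\
K_4(\lambda)=(1-\lambda)[0,u_4]+\lambda(x_2I_1+x_1I_2),\qquad
K_5(\mu)=(1-\mu)[0,u_5]+\mu(y_2I_1+y_1I_2).
\end{gather*}
All mixed areas involving $K_1$ or $K_2$ have the prescribed values. Moreover,
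\[
\V(K_3(t),K_4(0))=(1-t)x_3+t|x_1-x_2|\le x_3\le x_1+x_2=\V(K_3(t),K_4(1)),
\]
and likewise for $K_5$ and $y$. Let $\Sigma\subseteq[0,1]^3$ be the compact set of parameters $(t,\lambda,\mu)$ that give admissible quintuples. Its fiber over each $t\in[0,1]$ is a nonempty product of intervals, so $\Sigma$ is connected. The continuous function $\V(K_4(\lambda),K_5(\mu))$ equals $\ell$ at $(0,0,0)\in\Sigma$, and takes a value $\tau\in T$ on the fiber over $t=1$. This completes Step 2.

If $v_{45}\le\tau$, Step 2 realizes $v$. If $v_{45}>\tau$, then $v_{45}\in T$ by Step 1.
\end{proof}

\section{Six planar convex sets}\label{S:six}

Define $v^*\in\R^{\binom62}$ by $v^*_{ij}=2$ if $i,j\in\{4,5,6\}$, and $v^*_{ij}=1$ otherwise. The three products of any four indices are $(1,1,1)$, $(2,1,1)$ or $(2,2,2)$, so $v^*\in\Pl_6$. Deleting the index $3$ leaves a complete split metric on five points, which is extremal in the study of negative type of Ptolemaic metrics \cite{Ercan}; see also \cite{BHKL}. The symmetric matrix of $v^*$ with zero diagonal has eigenvalues $3\pm\sqrt{10},-1,-1,-2,-2$. Only one of them is positive, so the Lorentzian conditions do not exclude $v^*$.

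We start with a version for mixed areas of the classical pentagonal inequality for $\ell_1$-metrics \cite{DL}. A multiplicative analog for Lorentzian matrices appears in \cite{HHSW}.

\begin{lem}\label{L:pentagon}
Let $I$ be a segment, and let $A_1,\dots,A_5\subset\R^2$ be convex sets with $\V(A_i,I)=1$. Put $(\eta_1,\dots,\eta_5)=(1,1,-1,-1,-1)$. Then $\sum_{i<j}\eta_i\eta_j\V(A_i,A_j)\le0$.
\end{lem}

\begin{proof}
We may assume that $I=[0,e_2]$ and, by approximation, that the $A_i$ are polygons of horizontal width $1$ without vertical edges. Then the $\mu^\sigma_{A_i}$ are probability measures. For real $s_1,\dots,s_5$, put $N(t)=\sum_{i:\,s_i\le t}\eta_i$. Since $N(t)$ is an integer and $\sum_i\eta_i=-1$,
\[
\sum_{i<j}\eta_i\eta_j|s_i-s_j|=\int_\R N(t)\,(-1-N(t))\,dt\le0.
\]
Integrate this against $\mu^\sigma_{A_1}\otimes\dots\otimes\mu^\sigma_{A_5}$, sum over $\sigma$, and apply Lemma~\ref{L:slopes}.
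\end{proof}

The next lemma says that a set of small area is well approximated by one of its chords.

\begin{lem}\label{L:chord}
Let $K,M\subset\R^2$ be convex sets with $\V(K,M)>0$, and let $D$ be the maximum of $\V(I,M)$ over all segments $I\subseteq K$. Then
\[
\V(K,M)\le3D\qquad\text{and}\qquad D\,(\V(K,M)-D)\le\V(K,K)\V(M,M).
\]
\end{lem}

\begin{proof}
The number $D>0$ is the maximum of $|\det(u,w)|$ over $u\in K-K$ and $w\in M-M$. Both inequalities are invariant under invertible linear maps, so we may assume that the maximum is attained at $(u,w)=(e_1,e_2)$. Then $D=1$, the horizontal width of $K$ is $1$, and the vertical width of $M$ is $1$. Let $s$ be the vertical width of $K$ and $t$ the horizontal width of $M$. Passing to the circumscribed rectangles gives $\V(K,M)\le1+st$.

Since $K$ contains a horizontal chord of length $1$, its area is at least $s/2$. Thus $s\le\V(K,K)$, and similarly $t\le\V(M,M)$. This proves the second inequality. There are also vectors $(\alpha,s)\in K-K$ and $(t,\beta)\in M-M$ with $|\alpha|,|\beta|\le1$. From $|\alpha\beta-st|\le1$ we get $st\le2$, which proves the first.
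\end{proof}

\begin{prop}\label{P:six}
The vector $v^*$ is not realizable.
\end{prop}

\begin{proof}
Suppose that $(K_1,K_2,K_3,L_1,L_2,L_3)$ realizes $v^*$. Put $\kappa=\sum_i\V(K_i,K_i)$ and $\lambda=\frac12\sum_j\V(L_j,L_j)$. Minkowski's inequality for $K_1+K_2+K_3$ and $L_1+L_2+L_3$ gives
\[
(6+\kappa)(12+2\lambda)\le81,
\]
so $\min(\kappa,\lambda)<\frac12$. The substitution $(K_i,L_i)\mapsto(L_i/\sqrt2,\sqrt2K_i)$ produces another realization and exchanges $\kappa$ and $\lambda$. We may therefore assume that $\kappa<\frac12$ and, after relabeling, that $\V(K_3,K_3)<\frac16$.

Apply Lemma~\ref{L:chord} to $K_3$ and $M=K_1+K_2$. Here $\V(K_3,M)=2$ and $\V(M,M)<\frac52$, so $D\ge\frac23$ and $D(2-D)<\frac5{12}$. On the interval $[\frac23,\frac53]$ we have $D(2-D)\ge\frac59$. Hence $D>\frac53$.

Let $I\subseteq K_3$ be a segment attaining $D$. Put $w_i=\V(K_i,I)$ for $i=1,2$, and $z_j=\V(L_j,I)$ for $j\in[3]$. All these numbers are at most $1$ by monotonicity. Since $w_1+w_2=D$, we have $w_i>\frac23$. For $j\ne k$, inequality \eqref{e:PT} for $L_j,L_k,K_1,I$ gives $2w_1\le z_j+z_k$, so every $z_j$ is positive.

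Put $p_i=1/w_i\in[1,\frac32)$ and $q_j=1/z_j\ge1$. Lemma~\ref{L:pentagon} for the sets $p_1K_1$, $p_2K_2$, $q_1L_1$, $q_2L_2$, $q_3L_3$ gives
\[
p_1p_2+2(q_1q_2+q_1q_3+q_2q_3)-(p_1+p_2)(q_1+q_2+q_3)\le0.
\]
On $[1,\infty)^3$ the left side increases in each $q_j$, because $p_1+p_2<4$. Hence $p_1p_2+6-3(p_1+p_2)\le0$. Multiply by $w_1w_2$ and use $w_1w_2\ge w_1+w_2-1$ to obtain
\[
0\ge1+6w_1w_2-3D\ge3D-5>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:five}]
The cases $n\le5$ follow from Propositions~\ref{P:AS}(a) and~\ref{P:five}. For $n\ge6$, extend $v^*$ by zeros. The result lies in $\Pl_n$ and is not realizable by Proposition~\ref{P:six}.
\end{proof}

\begin{rem}
Replacing the value $2$ in $v^*$ by a slightly smaller number gives an interior point of $\Pl_6$. Since $\PMV(6,2)$ is closed by Theorem~\ref{T:plane}, the difference $\Pl_6\setminus\PMV(6,2)$ has nonempty interior.
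\end{rem}

\section{Semialgebraicity of $\MV(n,2)$ and $\PMV(n,2)$}\label{S:plane}

In \cite[Sec.~7]{AS}, Carath\'eodory's theorem is used to simplify one set at a time. That argument does not control $\V(K_i,K_i)$, which is quadratic in $K_i$. We instead deform all the sets at once by moving their vertices vertically, in the spirit of the shadow systems of Rogers and Shephard \cite{RS}. Along this deformation every mixed area is linear.

\begin{prop}\label{P:bounded}
For any polygons $P_1,\dots,P_n$ there are polygons $P'_1,\dots,P'_n$ such that $\V(P'_i,P'_j)=\V(P_i,P_j)$ for all $i,j\in[n]$, and $P_1'+\dots+P_n'$ has at most $\binom{n+2}2+1$ vertices.
\end{prop}

\begin{proof}
We may assume that $P_1+\dots+P_n$ is not a point and, after a rotation, that it has no vertical edges. Let $s^\sigma_0<\dots<s^\sigma_{p_\sigma}$ be the slopes of its chain $\sigma$. Let $\ell^\sigma_{ia}\ge0$ be the mass of $\mu^\sigma_{P_i}$ at $s^\sigma_a$, so that $\sum_a\ell^+_{ia}=\sum_a\ell^-_{ia}$. Consider new slopes $t^\sigma_0\le\dots\le t^\sigma_{p_\sigma}$ satisfying
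\begin{equation}\label{e:close}
\sum_a\ell^+_{ia}t^+_a-\sum_a\ell^-_{ia}t^-_a=0\qquad\text{for all }i\in[n].
\end{equation}
Arrange the vectors $\ell^+_{ia}(1,t^+_a)$ by decreasing slope and the vectors $\ell^-_{ia}(1,t^-_a)$ by increasing slope. This gives a concave chain and a convex chain, which have the same endpoints by \eqref{e:close}. They bound a convex polygon $P_i(t)$, and $P_i(s)$ is a translate of $P_i$.

Fix $\eta=\pm1$ with $\eta(s_0^+-s_0^-)\ge0$. Let $g$ be the vector whose entries are $\eta(t_0^+-t_0^-)$ and the gaps $t^\sigma_a-t^\sigma_{a-1}$. Every $g\ge0$ determines weakly increasing slopes, up to a common additive constant. The $n$ left sides of \eqref{e:close} are linear forms in $g$. So are the $\binom{n+1}2$ expressions
\[
\frac12\sum_{\sigma}\sum_{a,b}\ell^\sigma_{ia}\ell^\sigma_{jb}\,|t_a^\sigma-t_b^\sigma|\qquad(i\le j)
\]
on the orthant $g\ge0$. When \eqref{e:close} holds, these expressions equal $\V(P_i(t),P_j(t))$ by Lemma~\ref{L:slopes}.

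By Carath\'eodory's theorem for cones, there is a vector $g\ge0$ with at most $\binom{n+1}2+n$ nonzero entries on which all these forms take the same values as they do for $t=s$. The two chains of the corresponding sum $\sum_iP_i(t)$ have together at most $\binom{n+1}2+n+2=\binom{n+2}2+1$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
Put $N=\binom{n+2}2+1$, and let $v\in\MV(n,2)$. If $v=0$, it is realized by points. Otherwise, approximate a realization of $v$ by tuples of polygons and replace these using Proposition~\ref{P:bounded}. By Lemma~\ref{L:compact} we can pass to a limit tuple, which realizes $v$. Its Minkowski sum is a limit of polygons with at most $N$ vertices, so it is such a polygon, and so is each summand.

It follows that $\MV(n,2)$ is the image of $(\R^2)^{Nn}$ under the map that sends $n$ lists of $N$ points to the mixed areas of their convex hulls. This map is semialgebraic \cite[Appendix]{AS}. By the Tarski--Seidenberg theorem, $\MV(n,2)$ and its projection $\PMV(n,2)$ are semialgebraic. The former is closed by Lemma~\ref{L:compact}.

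Finally, let $v$ lie in the closure of $\PMV(n,2)$. Then $v\in\Pl_n$. Isolated nodes of the graph of $v$ can be realized by points, so by Proposition~\ref{P:AS}(c) we may assume that this graph is complete multipartite. If it has two parts, Proposition~\ref{P:AS}(d) shows that $v_{ij}=\alpha_i\beta_j$ across the parts for some positive $\alpha_i,\beta_j$. The segments $[0,\alpha_ie_1]$ and $[0,\beta_je_2]$ then realize $v$.

If there are at least three parts, each node $i$ lies in a triangle $\{i,j,k\}$. Inequality \eqref{e:PT} for the sets $K_i,K_i,K_j,K_k$ reads
\[
\V(K_i,K_i)\V(K_j,K_k)\le2\V(K_i,K_j)\V(K_i,K_k).
\]
So the areas stay bounded along any sequence of tuples whose pure vectors tend to $v$. A subsequence of the full vectors converges to a point of the closed set $\MV(n,2)$, and this point projects to $v$.
\end{proof}

\section{Three convex sets in dimension $d\ge3$}\label{S:space}

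\subsection{An inequality with a logarithm}
Indices are now taken modulo $3$. Let $K_i$, $i\in[3]$, be convex subsets of the planes $\{x_i=0\}\subset\R^3$. In the $i$-th plane we use the coordinates $(x_{i+1},x_{i+2})$, and we let $a_i$ and $b_i$ be the widths of $K_i$ in these two coordinates. Put $a=a_1a_2a_3$ and $b=b_1b_2b_3$. The three circumscribed rectangles have mixed volume $a+b$. Hence
\[
G(K_1,K_2,K_3):=a+b-\V(K_1,K_2,K_3)
\]
is non-negative. It is also Minkowski linear in each argument. If all $K_i$ are two-dimensional, we call $(K_1,K_2,K_3)$ a \emph{coordinate triple} and set
\[
q=\frac ba,\qquad \delta_i=1-\frac{\Vol_2(K_i)}{a_ib_i},\qquad \gamma=\frac{G(K_1,K_2,K_3)}{a+b}.
\]

We first compute these quantities when each $K_i$ is a zonogon, that is, a finite sum of segments $[0,g]$ with generators $g=(\alpha_g,\beta_g)$. Call $g$ \emph{oblique} if $\alpha_g\beta_g\ne0$. For an oblique generator of $K_i$, define $s_g>0$ and $t_g\in\R$ by
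\[
|\alpha_g|=a_is_g2^{t_g},\qquad |\beta_g|=b_is_g2^{-t_g}.
\]
Since $a_i=\sum|\alpha_g|$ and $b_i=\sum|\beta_g|$, we have
\begin{equation}\label{e:widths}
\sum_gs_g2^{t_g}\le1,\qquad\sum_gs_g2^{-t_g}\le1.
\end{equation}
Subtracting $\Vol_2(K_i)=\frac12\sum_{g,h}|\alpha_g\beta_h-\alpha_h\beta_g|$ from $a_ib_i=\frac12\sum_{g,h}(|\alpha_g\beta_h|+|\alpha_h\beta_g|)$ gives
\begin{equation}\label{e:delta}
\delta_i=\sum_{g,h}s_gs_h2^{-|t_g-t_h|}.
\end{equation}
The last sum runs over ordered pairs of oblique generators of $K_i$ whose slopes have the same sign, including $g=h$.

Three generators $g_1,g_2,g_3$, one from each set, have determinant $\prod_i\alpha_{g_i}+\prod_i\beta_{g_i}$. Their contribution to $G$ is $2\min(\prod_i|\alpha_{g_i}|,\prod_i|\beta_{g_i}|)$ if the two products have opposite signs, and zero otherwise. Thus
\begin{equation}\label{e:gamma}
\gamma\le\frac2{1+q}\sum_{g_1,g_2,g_3}s_{g_1}s_{g_2}s_{g_3}\min(2^T,q2^{-T}),\qquad T=t_{g_1}+t_{g_2}+t_{g_3},
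\end{equation}
where the sum is over oblique generators. Equality holds if all of them have negative slope.

Let $\omega(\delta)=\delta(1+\log(1/\delta))$ and $\omega(0)=0$. This function is continuous and increasing on $[0,1]$, and $\omega(1)=1$.

\begin{prop}\label{P:log}
There is an absolute constant $c_0$ such that every coordinate triple satisfies
\[
\gamma^2\le c_0\,q\,\delta_i\,\delta_j\,\omega(\delta_k)\qquad\text{whenever }\{i,j,k\}=[3].
\]
\end{prop}

\begin{proof}
The symmetral $\frac12(K_i-K_i)$ has the same widths as $K_i$ and, by the Brunn--Minkowski inequality, at least the same area. Since $G$ is multilinear and non-negative, $G(K_1,K_2,K_3)$ is at most $8$ times the value of $G$ on the symmetrals. It is therefore enough to treat centrally symmetric sets and, by approximation, zonogons.

For $\nu\in\Z$, let $f_i(\nu)$ be the sum of $s_g$ over the oblique generators of $K_i$ with $\lfloor t_g\rfloor=\nu$. Split this sum into two parts according to the sign of the slope. For $g,h$ in the same part we have $2^{-|t_g-t_h|}\ge\frac12$. So \eqref{e:delta} and \eqref{e:widths} give
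\[
\|f_i\|_2^2\le4\delta_i,\qquad f_i(\nu)\le2^{1-|\nu|}.
\]
If $\delta_i=0$, then $f_i=0$. Otherwise put $N=\lceil\log_2(1/\delta_i)\rceil$. Using the Cauchy--Schwarz inequality for $|\nu|\le N$ and the pointwise bound for $|\nu|>N$, we get
\[
\|f_i\|_1\le2\sqrt{(2N+1)\delta_i}+4\cdot2^{-N}\le c_1\sqrt{\omega(\delta_i)}
\]
with an absolute constant $c_1$.

Let $\tau=\frac12\log_2q$. For generators with $\sum_i\lfloor t_{g_i}\rfloor=\nu$, we have
\[
\min(2^T,q2^{-T})=\sqrt q\,2^{-|T-\tau|}\le8\sqrt q\,2^{-|\nu-\tau|}.
\]
Also $\sum_\nu2^{-|\nu-\tau|}\le4$. Now \eqref{e:gamma} and Young's convolution inequality yield
\[
\gamma\le64\sqrt q\,\|f_1*f_2*f_3\|_\infty\le64\sqrt q\,\|f_i\|_2\|f_j\|_2\|f_k\|_1,
\]
and the claim follows.
\end{proof}

\subsection{An extremal problem}
From now on, fix $q\in(0,1)$ with $c_0q\le\frac14$. Every coordinate triple with $b/a=q$ then satisfies
\begin{equation}\label{e:small}
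\gamma\le\tfrac12\sqrt{\delta_i\delta_j\,\omega(\delta_k)}\le\tfrac12 .
\end{equation}
To such a triple we attach the positive numbers
\[
\rho_i=\frac{1-\delta_i}{1-\gamma},\qquad i\in[3].
\]
Let $\cR\subset\R^3_{>0}$ be the set of all vectors $\rho$ obtained in this way. For $0<\eps\le\frac12$, put
\begin{equation}\label{e:phi}
\varphi(\eps)=\sup\{\rho_1-1\,:\,\rho\in\cR,\ \rho_2\ge1-\eps,\ \rho_3\ge1-\eps\}.
\end{equation}
Rectangles give $\rho=(1,1,1)$, so $\varphi\ge0$. Clearly $\varphi$ is non-decreasing.

\begin{prop}\label{P:phi}
We have $\varphi(\eps)\le\frac14\eps\,\omega(2\eps)$ and $\limsup_{\eps\to0}\varphi(\eps)/\eps^2=\infty$. Consequently, $\varphi$ is not semialgebraic.
\end{prop}

\begin{proof}
Suppose that $\rho_2,\rho_3\ge1-\eps$. Then $\delta_2,\delta_3\le\eps+\gamma$. By \eqref{e:small} with $k=1$, we get $\gamma\le\frac12(\eps+\gamma)$. Hence $\gamma\le\eps$ and $\delta_2,\delta_3\le2\eps$. By \eqref{e:small} with $k=3$ and the inequality of arithmetic and geometric means,
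\[
\gamma\le\tfrac12\sqrt{2\eps\,\omega(2\eps)\,\delta_1}\le\delta_1+\tfrac18\eps\,\omega(2\eps).
\]
Since $\rho_1-1=(\gamma-\delta_1)/(1-\gamma)$ and $\gamma\le\frac12$, the upper bound follows.

For the lower bound, let $N\ge2$, and put $s=2^{-N-1}$ and $s'=qNs^2/6\le s$. Choose widths with $b/a=q$. Let $K_2$ and $K_3$ each have $2N+1$ oblique generators of negative slope, with $s_g=s$ and $t_g=-N,\dots,N$. Let $K_1$ have the same generators with $s'$ in place of $s$. The inequalities \eqref{e:widths} hold, so we can add generators parallel to the axes to reach the chosen widths. By \eqref{e:delta},
\[
\delta_1\le9Ns'^2,\qquad\delta_2,\delta_3\le9Ns^2=:\eps_N.
\]
In particular $\rho_2,\rho_3\ge1-\eps_N$. Equality holds in \eqref{e:gamma}, and $3N^2+3N+1$ triples of generators have $T=0$. Thus $\gamma\ge3qN^2s^2s'$, and
\[
\gamma-\delta_1\ge3qN^2s^2s'-9Ns'^2=\frac{q^2N^3s^4}4=\frac{q^2N}{324}\,\eps_N^2.
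\]
Hence $\varphi(\eps_N)\ge q^2N\eps_N^2/324$. As $\eps_N\to0$, this proves the second claim, and shows that $\varphi$ is positive.

A positive semialgebraic function has a Puiseux expansion at $0$, so it is asymptotic to $c\,\eps^\theta$ for some $c>0$ and rational $\theta$; see \cite[Ch.~3]{BPR}. For $\varphi$, the upper bound would force $\theta\ge2$ and the lower bound would force $\theta<2$.
\end{proof}

\subsection{Recovering $\varphi$ from mixed volumes}
The widths $a_i,b_i$ are not mixed volumes of the triple, but the numbers $\rho_i$ can be expressed through mixed volumes alone. We set this up in every dimension $d=3+r$ with $r\ge0$. For convex sets $A_1,A_2,A_3\subset\R^d$, write
\[
\langle X,Y,Z\rangle=\V(X,Y,Z,A_3[r]),\qquad m_{ij}=\langle A_i,A_i,A_j\rangle,\qquad m=\langle A_1,A_2,A_3\rangle.
\]
Consider the following conditions on a point of $\MV(3,d)$:
\begin{enumerate}
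\item[(i)] every mixed volume in which at least four arguments are $A_1$ or $A_2$ vanishes;
\item[(ii)] $m_{11}=m_{22}=m_{33}=0$, while $m>0$ and $m_{ij}>0$ for $i\ne j$;
\item[(iii)] $m_{12}m_{23}m_{31}=q\,m_{13}m_{21}m_{32}$.
\end{enumerate}
When they hold, there is a unique $\rho\in\R^3_{>0}$ with
\begin{equation}\label{e:rho}
\rho_i\rho_k=\frac{(1+q)^2}{4q}\cdot\frac{m_{ij}m_{kj}}{m^2}\qquad\text{for }\{i,j,k\}=[3].
\end{equation}
Let $\cR_d$ be the set of these vectors $\rho$. If $\MV(3,d)$ is semialgebraic, then so is $\cR_d$.

\begin{lem}\label{L:three}
$\cR_3=\cR$.
\end{lem}

\begin{proof}
For a coordinate triple, $m_{ij}$ equals $2\Vol_2(K_i)$ times the width of $K_j$ in the coordinate $x_i$. That is,
\[
m_{i,i+1}=2(1-\delta_i)a_ib_i\,b_{i+1},\qquad m_{i,i-1}=2(1-\delta_i)a_ib_i\,a_{i-1}.
\]
So (iii) says that $b/a=q$. Moreover, $m_{ij}m_{kj}=4(1-\delta_i)(1-\delta_k)ab$ and $m=(1-\gamma)(a+b)$. Hence \eqref{e:rho} agrees with the earlier definition of $\rho$, and $\cR\subseteq\cR_3$.

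Conversely, let $A_1,A_2,A_3\subset\R^3$ satisfy (ii) and (iii). By (ii), the $A_i$ are two-dimensional and lie in pairwise non-parallel planes. After translations, $A_i\subset\ker\xi_i$ for nonzero linear forms $\xi_i$. Then $m_{ij}=\kappa_iw_i(A_j)$, where $w_i(A_j)$ is the length of $\xi_i(A_j)$ and $\kappa_i>0$ does not depend on $j$.

Suppose the $\xi_i$ are linearly dependent. We can then scale them so that $\xi_1+\xi_2+\xi_3=0$. This gives $w_i(A_j)=w_k(A_j)$ for $\{i,j,k\}=[3]$, and hence $m_{12}m_{23}m_{31}=m_{13}m_{21}m_{32}$. That contradicts (iii), because $q\ne1$. So the $\xi_i$ are independent, and a volume-preserving linear map turns $(A_1,A_2,A_3)$ into a coordinate triple.
\end{proof}

To pass to higher dimensions, we use the Minkowski integral of the fibers of a projection, as in \cite{BS}, together with Berwald's inequality \cite{Berwald}. The latter states that a concave function $f\ge0$ on a convex set $\Omega\subset\R^r$ of volume $1/r!$ satisfies
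\begin{equation}\label{e:Berwald}
\frac{(r+2)!}2\int_\Omega f^2\le\Big((r+1)!\int_\Omega f\Big)^2.
\end{equation}

\begin{lem}\label{L:higher}
Let $d>3$. Then $\cR\subseteq\cR_d$, and every point of $\cR_d$ has the form $(\rho_1,\rho_2,\theta\rho_3)$ with $\rho\in\cR$ and $0<\theta\le1$.
\end{lem}

\begin{proof}
Let $A_1,A_2,A_3$ satisfy (i)--(iii). Their sum $S$ is $d$-dimensional, since $m>0$. The dimension of a convex set $X$ is the largest $j$ with $\V(X[j],S[d-j])>0$. Thus (i) and $m_{12}>0$ give $\dim(A_1+A_2)=3$. Also, $A_3$ lies in a hyperplane, because $m_{33}=0$. After translations and a volume-preserving linear map, we may assume that
\[
A_1,A_2\subset\R^3\times\{0\},\qquad A_3\subset\{x_3=0\},
\]
and that the projection $\Omega$ of $A_3$ to the last $r$ coordinates has volume $1/r!$. For $p\in\Omega$, let $L_p\subset\{x_3=0\}\subset\R^3$ be the fiber of $A_3$ over $p$.

For a convex set $X\subset\R^3$ and $t>0$, Fubini's theorem gives
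\[
\Vol_d(X+tA_3)=t^r\int_\Omega\Vol_3(X+tL_p)\,dp.
\]
Comparing coefficients and polarizing in $X$, we obtain for $j=0,1,2$
\begin{equation}\label{e:fiber}
\langle X_1,\dots,X_{3-j},A_3[j]\rangle=\frac{(r+j)!}{j!}\int_\Omega\V(X_1,\dots,X_{3-j},L_p[j])\,dp.
\end{equation}
Let $K_3=(r+1)!\int_\Omega L_p\,dp$ be the planar convex set defined by integrating support functions. The function $f(p)=\Vol_2(L_p)^{1/2}$ is concave by the Brunn--Minkowski inequality, and $\int_\Omega f>0$ because $m_{31}>0$. The same inequality gives $\Vol_2(K_3)^{1/2}\ge(r+1)!\int_\Omega f$. By \eqref{e:Berwald},
\[
\theta:=\frac{(r+2)!}{2\Vol_2(K_3)}\int_\Omega f^2\in(0,1].
\]
Now \eqref{e:fiber} says that, for $X,Y,Z\subset\R^3$,
\[
\langle X,Y,Z\rangle=\V(X,Y,Z),\quad\langle X,Y,A_3\rangle=\V(X,Y,K_3),\quad\langle X,A_3,A_3\rangle=\theta\,\V(X,K_3,K_3).
\]
So the numbers $m$ and $m_{ij}$ of $(A_1,A_2,A_3)$ agree with those of the triple $(A_1,A_2,K_3)$ in $\R^3$, except that $m_{31}$ and $m_{32}$ are multiplied by $\theta$. The latter triple therefore satisfies (i)--(iii), and defines a point $\rho\in\cR$ by Lemma~\ref{L:three}. By \eqref{e:rho}, the original triple defines the point $(\rho_1,\rho_2,\theta\rho_3)$.

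Conversely, given a coordinate triple $(K_1,K_2,K_3)$ with $b/a=q$, put $A_1=K_1$, $A_2=K_2$ and $A_3=\conv(K_3\cup\{e_4,\dots,e_d\})$. Then $\Omega$ is the standard simplex and $L_p=(1-p_1-\dots-p_r)K_3$. The construction above returns $K_3$ with $\theta=1$. Hence $\cR\subseteq\cR_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:semi}]
For $n=1$ or $d=1$, the space $\MV(n,d)$ is a non-negative orthant. For $n=2$ it consists of the non-negative log-concave sequences without internal zeros, by Shephard's theorem \cite{Shephard}; see also \cite[Sec.~2]{Huh}. For $d=2$ we apply Theorem~\ref{T:plane}. In all these cases it is semialgebraic.

Let $n,d\ge3$, and suppose that $\MV(n,d)$ is semialgebraic. Then so are its coordinate projection $\MV(3,d)$ and the set $\cR_d$. By Lemmas~\ref{L:three} and~\ref{L:higher}, the supremum in \eqref{e:phi} does not change when $\cR$ is replaced by $\cR_d$. The Tarski--Seidenberg theorem now shows that $\varphi$ is semialgebraic, contrary to Proposition~\ref{P:phi}.
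\end{proof}

\section{Application to Algebraic and Tropical Geometry}

Let $\mathcal I(n,2)$ be the set of vectors of pairwise intersection numbers of $n$ plane tropical curves that meet transversally. By the Bernstein--Khovanskii--Kushnirenko (BKK) theorem and its tropical version, the same set arises from generic curves in $(\mathbb C\setminus\{0\})^2$ with prescribed Newton polygons. It is shown in \cite[Sec.~9]{AS} that $\R_{\ge0}\,\mathcal I(n,2)$ and $\PMV(n,2)$ have the same closure. Theorems~\ref{T:five} and~\ref{T:plane} therefore give the following.

\begin{cor}
The closure of $\R_{\ge0}\,\mathcal I(n,2)$ is $\PMV(n,2)$. It equals $\Pl_n$ if and only if $n\le5$. In particular, a homogeneous polynomial is non-negative on the intersection vectors of all transversal arrangements of five tropical curves if and only if it is non-negative on $\Pl_5$.
\end{cor}

In higher dimensions, let $\mathcal J(n,d)$ be the set of full mixed volume vectors of $n$ lattice polytopes in $\R^d$. By the BKK theorem, the entries of such a vector count the common points of $d$ generic hypersurfaces in $(\mathbb C\setminus\{0\})^d$ whose Newton polytopes are chosen, with repetitions, from the given $n$. Rational polytopes are dense among convex sets and $\MV(n,d)$ is closed, so the closure of $\R_{\ge0}\,\mathcal J(n,d)$ is $\MV(n,d)$. Theorem~\ref{T:semi} thus takes the following form.

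\begin{cor}
The closure of $\R_{\ge0}\,\mathcal J(n,d)$ is semialgebraic if and only if $n\le2$ or $d\le2$.
\end{cor}

\end{document}
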